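# A short proof of Andrews' theorem on nonnesting supercharacters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews proved that every pattern group has a supercharacter theory indexed by nonnesting labeled partitions, computed its table, and showed that its supercharacters span a free Hopf monoid. We give a short proof of all of this. We use no earlier supercharacter theory, no induced characters and no structure theory of Hopf monoids. We also obtain the coproduct in the power sum basis, the one structure formula missing from Andrews' paper.

## 1. The theorem

Fix $\mathbb F=\mathbb F_q$ and a nontrivial character $\theta:(\mathbb F,+)\to\mathbb C^\times$.

**Pattern groups.** Let $P$ be a partial order $\preceq$ on a finite set $I$. An *arc* is a pair $(i,j)$ with $i\prec j$. Order the arcs by nesting:
$$(k,l)\le(i,j)\iff i\preceq k\prec l\preceq j .$$
For a set $D$ of arcs, let $\mathbb F^D$ be the space of $I\times I$ matrices supported on $D$. Let $\mathfrak u_P$ be the space of all matrices supported on arcs. The *pattern group* of $P$ is $U_P=1+\mathfrak u_P$.

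Let $\mathrm{NN}(P)$ be the set of $\eta\in\mathfrak u_P$ whose support is an antichain of arcs. These are Andrews' nonnesting $(\mathbb F_q,P)$-set partitions, with the labels written as matrix entries. For $x\in\mathfrak u_P$, define $\operatorname{sml}x$ and $\operatorname{big}x$ in $\mathrm{NN}(P)$ by keeping only the entries at the minimal, respectively maximal, arcs of $\operatorname{supp}x$.

For $\lambda,x\in\mathfrak u_P$ put
$$\langle\lambda,x\rangle=\sum_a\lambda_ax_a,\qquad e_\lambda(1+x)=\theta(\langle\lambda,x\rangle),\qquad D_\lambda=\{b: b<a\text{ for some }a\in\operatorname{supp}\lambda\}.$$
Andrews' superclasses and supercharacters are, for $\nu,\eta\in\mathrm{NN}(P)$,
$$K_\nu=\{1+x:\operatorname{sml}x=\nu\},\qquad \chi_\eta=\sum_{\operatorname{big}\lambda=\eta}e_\lambda .$$

A *supercharacter theory* [DI] is a partition of a group into unions of conjugacy classes, together with equally many characters. These characters must be constant on the parts, and each irreducible character must occur in exactly one of them. In the Diaconis–Isaacs theory of $U_P$, the parts are the sets $1+U_PxU_P$. Its characters are, up to scalars, the sums of the $e_\lambda$ over two-sided orbits of functionals $\langle\lambda,\cdot\rangle$.

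**Product and coproduct.** Let $I=S\sqcup T$. For posets $P$ on $S$ and $Q$ on $T$, let $P\cdot Q$ be their ordinal sum, in which all of $S$ precedes all of $T$. We regard each matrix as carrying its poset:

- if $\lambda\in\mathfrak u_P$ and $R$ is a subset of the ground set, then $\lambda|_R\in\mathfrak u_{P|_R}$ is the principal submatrix;
- if $\lambda\in\mathfrak u_P$ and $\rho\in\mathfrak u_Q$, then $\lambda\cdot\rho\in\mathfrak u_{P\cdot Q}$ is the block diagonal matrix $\lambda\oplus\rho$.

Let $\mathbf f[I]=\bigoplus_P\mathbb C^{U_P}$, summed over all posets on $I$. Inflation and restriction define a product $\mu_{S,T}(f\otimes f')=f\cdot f'$ and a coproduct $\Delta_{S,T}$:
$$(f\cdot f')(g)=f(g|_S)\,f'(g|_T)\qquad(f\in\mathbb C^{U_P},\ f'\in\mathbb C^{U_Q},\ g\in U_{P\cdot Q}),$$
$$(\Delta_{S,T}f)(g,h)=f(g\oplus h)\qquad(f\in\mathbb C^{U_P},\ g\in U_{P|_S},\ h\in U_{P|_T}).$$
Let $\mathbf h[I]\subseteq\mathbf f[I]$ consist of the functions that are constant on every $K_\nu$. Andrews calls these two species $\mathbf{fp}$ and $\mathbf{nnfp}$.

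A *connected Hopf monoid* [AM] is a vector species, equal to $\mathbb C$ on $\emptyset$, with an associative unital product and a coassociative counital coproduct. Both must commute with bijections. They must also satisfy, for $f$ on $S$, $f'$ on $T$ and $S\sqcup T=R\sqcup R'$,
$$\Delta_{R,R'}(f\cdot f')=\Delta_{S\cap R,\,S\cap R'}(f)\cdot\Delta_{T\cap R,\,T\cap R'}(f').\tag{1}$$
An element is *primitive* if it is killed by every $\Delta_{R,R'}$ with $R,R'\neq\emptyset$.

Call a nonnesting $\eta$ on a nonempty set an *atom* if it is not of the form $\eta'\cdot\eta''$ with both ground sets nonempty. Let $\mathbf d$ be the species spanned by the atoms. The *free Hopf monoid* $\mathcal T(\mathbf d)$ has as basis the words $\alpha_1\otimes\dots\otimes\alpha_k$ in atoms on disjoint sets. Its product is concatenation. Its coproduct is determined by (1) and by declaring the atoms primitive.

**Theorem (Andrews [An]).**

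**(A)** *For every $P$ and $q$, the $K_\nu$ and $\chi_\eta$ form a supercharacter theory of $U_P$, coarser than the Diaconis–Isaacs theory. For $g\in K_\nu$,*
$$\chi_\eta(g)=\begin{cases}q^{|D_\eta|}\,\theta(\langle\eta,\nu\rangle)&\text{if $\nu$ vanishes on $D_\eta$,}\\0&\text{otherwise.}\end{cases}$$

**(B)** *The species $\mathbf f$ is a connected cocommutative Hopf monoid, and $\mathbf h$ is a Hopf submonoid with basis $\{\chi_\eta\}$. We have*
$$\chi_\eta\cdot\chi_\nu=\chi_{\eta\cdot\nu},\qquad \Delta_{S,T}\chi_\eta=q^{c}\Big(\sum_{\nu\in\operatorname{proj}_S\eta}\chi_\nu\Big)\otimes\Big(\sum_{\rho\in\operatorname{proj}_T\eta}\chi_\rho\Big).$$
*Here $c$ counts the arcs of $D_\eta$ with one end in $S$ and one in $T$, and $\operatorname{proj}_S\eta$ is the set of $\nu\in\mathrm{NN}(P|_S)$ that agree with $\eta|_S$ outside $D_\eta$.*

**(C)** *There is an isomorphism of Hopf monoids $\mathbf h\cong\mathcal T(\mathbf d)$.*

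*Parts (B) and (C) also hold when only linear orders are allowed.*

In the arXiv numbering of [An], part (A) is Theorem 6.6 with Corollaries 6.2 and 6.4 and Proposition 6.5. Part (B) comes from Theorem 7.1 and Propositions 7.4, 8.9 and 8.10. Part (C) is Proposition 8.12. Andrews' formulas in the other two bases are derived in Section 6.

## 2. Previous proofs and what is new

Andrews' proof is the only proof of the full theorem that I know. It imports three results:

1. the Diaconis–Isaacs theorem for algebra groups [DI], to show that the $\chi_\eta$ are characters that partition the irreducibles;
2. an induction formula from an earlier paper of his, applied to auxiliary normal subgroups $U_\eta$ and $U_{\eta,S}$, to compute the table and then the coproduct;
3. the theorem of Aguiar, Bergeron and Thiem [ABT, Proposition 23], proved with the Eulerian idempotent, to pass from a free monoid to a free Hopf monoid.

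The closest later work is by Aliniaeifard and Thiem [AT1]. They treat the unlabeled version of the theory, which is coarser than Andrews' and agrees with it for $q=2$. They derive its table and coproduct from the general theory of normal lattice supercharacters [Al, AT2]. They also prove freeness as a monoid and construct primitives.

**What is new here is the proof**, together with formula (8) in Section 6. All three imported results are eliminated.

- The $\chi_\eta$ are the components of the regular character in a visible decomposition of the group algebra into ideals.
- Each $\chi_\eta$ is a sum over a coordinate box. Summing, multiplying and projecting boxes gives the table, the product and the coproduct. No subgroups appear, and the last two computations do not use the table.
- Primitive generators come from the product $\prod_S(1-\mu_{S,I\setminus S}\Delta_{S,I\setminus S})$. Each proper coproduct turns one of its factors into zero.

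The only outside input is textbook character theory [Is, Chapters 1–2]: Fourier analysis on a finite abelian group, the formula $\sum_\psi\psi(1)\psi$ for the regular character, and the following consequence of Wedderburn's theorem.

> **(W)** Let $G$ be a finite group. If $\mathbb C^G$ is a direct sum of subspaces stable under left and right translation, then each irreducible character lies in one of them.

Indeed, such subspaces are two-sided ideals of the group algebra, and an irreducible character is a multiple of a primitive central idempotent.

Several ingredients have precedents. The translation action on the $e_\lambda$ goes back to Yan [Y] and [DI]. The boxes are implicit in [An, Lemma 6.3], and the antichain language is used in [AT1]. Step 1 of Section 5 spells out the factorization used in [An]. The plan of replacing free generators by primitive ones is that of [ABT]. The operators $\mu\Delta$ belong to the action of the Tits monoid [AM], and products of factors $1-g$ are used to build idempotents of monoid algebras in [BBBS].

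## 3. Proof of (A)

Write $G=U_P$. Every arc in a support lies weakly below a maximal arc of that support. So the fibres of $\operatorname{big}$ are the *boxes*
$$B_\eta=\eta+\mathbb F^{D_\eta}\qquad(\eta\in\mathrm{NN}(P)).$$
Since $D_\lambda=D_{\operatorname{big}\lambda}$,
$$\text{the box containing }\lambda\text{ is }\lambda+\mathbb F^{D_\lambda}.\tag{2}$$
Dually, $\operatorname{sml}x$ is unchanged if we alter $x$ at arcs lying strictly above arcs of its support.

**The table.** Summing over $B_\eta$ one coordinate at a time gives
$$\chi_\eta(1+x)=\theta(\langle\eta,x\rangle)\prod_{b\in D_\eta}\sum_{t\in\mathbb F}\theta(tx_b).$$
The product is $q^{|D_\eta|}$ if $x$ vanishes on $D_\eta$, and is $0$ otherwise. As $D_\eta$ is closed downwards, $x$ vanishes on it if and only if $\operatorname{sml}x$ does. In that case $x$ vanishes strictly below each arc of $\operatorname{supp}\eta$, so $x$ and $\operatorname{sml}x$ agree on $\operatorname{supp}\eta$. This proves the table. In particular, $\chi_\eta$ is constant on each $K_\nu$.

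**Two-sided invariance.** Fix $u,v\in G$. From $(uxv)_{ij}=\sum_{i\preceq k\prec l\preceq j}u_{ik}x_{kl}v_{lj}$ we get
$$(uxv)_a=x_a+\sum_{b<a}m_{ab}x_b,$$
with coefficients $m_{ab}$ independent of $x$. Hence $\operatorname{sml}(uxv)=\operatorname{sml}x$. Transposing gives
$$\langle\lambda,uxv\rangle=\langle\lambda',x\rangle,\qquad\text{where }\lambda'_b=\lambda_b+\sum_{a>b}m_{ab}\lambda_a,$$
and $\lambda'$ lies in the same box as $\lambda$ by (2). So each $K_\nu$ is a union of sets $1+GxG$, hence of conjugacy classes, and each box is a union of two-sided orbits. This proves the claim about coarseness.

**The characters.** The $e_\lambda$ form a basis of $\mathbb C^G$, since they correspond to the characters of $(\mathfrak u_P,+)$. Thus $\mathbb C^G=\bigoplus_\eta V_\eta$, where $V_\eta=\operatorname{span}\{e_\lambda:\lambda\in B_\eta\}$. Since $u(1+x)v=uv+uxv$,
$$e_\lambda(ugv)=e_\lambda(uv)\,e_{\lambda'}(g).$$
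So each $V_\eta$ is stable under left and right translation. By (W), each irreducible character $\psi$ lies in exactly one $V_\eta$. Now
$$\sum_\psi\psi(1)\psi=\sum_\lambda e_\lambda,$$
because both sides equal $|G|$ at $1$ and vanish elsewhere. Taking components in $V_\eta$ yields
$$\sum_{\psi\in V_\eta}\psi(1)\psi=\chi_\eta .$$
Thus the $\chi_\eta$ are characters, and each irreducible occurs in exactly one of them.

Finally, the $\chi_\eta$ are linearly independent because the boxes are disjoint, and each $K_\nu$ is nonempty because it contains $1+\nu$. So both families have $|\mathrm{NN}(P)|$ members. ∎

## 4. Proof of (B)

The definitions give
$$e_\lambda\cdot e_\rho=e_{\lambda\cdot\rho},\qquad\Delta_{S,T}\,e_\lambda=e_{\lambda|_S}\otimes e_{\lambda|_T}.\tag{3}$$
These operations are visibly natural in bijections, associative, coassociative, unital, counital and cocommutative. Axiom (1) follows from the identity
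$$(\lambda\cdot\rho)|_R=\lambda|_{S\cap R}\cdot\rho|_{T\cap R}\qquad(\lambda\text{ on }S,\ \rho\text{ on }T).\tag{4}$$
So $\mathbf f$ is a connected cocommutative Hopf monoid. By the table and the count at the end of Section 3, the $\chi_\eta$ form a basis of $\mathbf h$. It remains to prove the two formulas, which also show that $\mathbf h$ is closed under both operations.

**Product.** In $P\cdot Q$, an arc below an arc of $P$ is an arc of $P$, and likewise for $Q$. So $\eta\cdot\nu$ is nonnesting and $D_{\eta\cdot\nu}=D_\eta\sqcup D_\nu$. Hence $(\lambda,\rho)\mapsto\lambda\cdot\rho$ is a bijection $B_\eta\times B_\nu\to B_{\eta\cdot\nu}$. Now apply (3).

**Coproduct.** Put $D^S=D_\eta\cap(S\times S)$ and $B^S=\eta|_S+\mathbb F^{D^S}$, and likewise for $T$. The map $\lambda\mapsto(\lambda|_S,\lambda|_T)$ sends $B_\eta$ onto $B^S\times B^T$ and forgets $c$ free coordinates. By (3),
$$\Delta_{S,T}\chi_\eta=q^c\Big(\sum_{\lambda\in B^S}e_\lambda\Big)\otimes\Big(\sum_{\lambda\in B^T}e_\lambda\Big).$$
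If $\lambda\in B^S$, every arc of $\operatorname{supp}\lambda$ lies weakly below an arc of $\operatorname{supp}\eta$. So $D_\lambda$, computed in $P|_S$, is contained in $D^S$. By (2), $B^S$ is therefore a union of boxes. These are the $B_\nu$ with $\nu\in\mathrm{NN}(P|_S)\cap B^S=\operatorname{proj}_S\eta$. The same holds for $T$, and the formula follows. ∎

## 5. Proof of (C)

**Step 1: unique factorization.** Let $\eta$ be nonnesting on $I$. Call $S\subseteq I$ a *cut* if all of $S$ precedes all of $I\setminus S$ and no arc of $\operatorname{supp}\eta$ joins the two sets. The cuts form a chain, since $s\in S\setminus S'$ and $s'\in S'\setminus S$ would give $s\prec s'\prec s$.

An ordered partition $(S_1,\dots,S_k)$ of $I$ satisfies $\eta=\eta|_{S_1}\cdots\eta|_{S_k}$ exactly when every $S_1\cup\dots\cup S_j$ is a cut. The factors are all atoms exactly when every nonempty cut occurs in this way. So $\eta$ is uniquely a product of atoms. Call the number of factors its *length*. Products of atoms are nonnesting by (B), so the words in atoms index the basis $\{\chi_\eta\}$ of $\mathbf h$.

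**Step 2: primitives.** For $S\subseteq I$, let $E_S=\mu_{S,I\setminus S}\Delta_{S,I\setminus S}$. This operator on $\mathbf f[I]$ preserves $\mathbf h[I]$ and sends $e_\lambda$ to $e_{\lambda|_S\cdot\lambda|_{I\setminus S}}$. It is the identity when $S=\emptyset$ or $S=I$. For $I=R\sqcup R'$, equations (3) and (4) give
$$\Delta_{R,R'}\,E_S=(E_{S\cap R}\otimes E_{S\cap R'})\,\Delta_{R,R'},$$
where the operators on the right act on $\mathbf f[R]$ and $\mathbf f[R']$.

Let $S$ run through the nonempty proper subsets of $I$ in any fixed order. If $R,R'\ne\emptyset$, then
$$\Delta_{R,R'}\prod_S(1-E_S)=\Big(\prod_S\big(1-E_{S\cap R}\otimes E_{S\cap R'}\big)\Big)\Delta_{R,R'}=0,\tag{5}$$
because the factor with $S=R$ is $1-1\otimes1=0$.

Let $\pi$ be the average of $\prod_S(1-E_S)$ over all orderings of its factors. The averaging makes $\pi$ commute with bijections, and its values are primitive by (5). Expanding the products shows that, for $f\in\mathbf h[I]$, the difference $\pi(f)-f$ lies in $\sum_SE_S\,\mathbf h[I]$. By the product formula in (B), it is a combination of $\chi_\eta$ with $\eta$ of length at least $2$.

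**Step 3: the isomorphism.** Define a morphism of species $\Phi:\mathcal T(\mathbf d)\to\mathbf h$ by
$$\Phi(\alpha_1\otimes\dots\otimes\alpha_k)=\pi(\chi_{\alpha_1})\cdots\pi(\chi_{\alpha_k}).$$
It preserves products and sends the primitive generators to primitives. By (1), it preserves coproducts. By Step 2 and the product formula,
$$\Phi(\alpha_1\otimes\dots\otimes\alpha_k)=\chi_{\alpha_1\cdots\alpha_k}+(\text{terms of length}>k).$$
By Step 1, the matrix of $\Phi$ is square and unitriangular. So $\Phi$ is an isomorphism.

Linear orders are closed under restriction and ordinal sum, so Sections 4 and 5 apply to them verbatim. This completes the proof of the theorem. ∎

## 6. The other two bases

This section is not needed for the theorem. Write $\eta\subseteq\nu$ if $\nu$ agrees with $\eta$ on $\operatorname{supp}\eta$, and put $\#\eta=|\operatorname{supp}\eta|$. The *superclass basis* consists of the indicator functions $\kappa_\nu$ of the $K_\nu$. The *power sum basis* consists of the functions $p_\eta=\sum_{\nu\supseteq\eta}\kappa_\nu$. All indices below are nonnesting.

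Andrews' remaining formulas [An, Propositions 8.3, 8.4 and 8.7] are
$$\kappa_\eta\cdot\kappa_\nu=\sum_{\rho|_S=\eta,\ \rho|_T=\nu}\kappa_\rho,\qquad p_\eta\cdot p_\nu=p_{\eta\cdot\nu},\tag{6}$$
$$\Delta_{S,T}\kappa_\eta=\sum_{\operatorname{sml}(\nu\oplus\rho)=\eta}\kappa_\nu\otimes\kappa_\rho.\tag{7}$$
In (6), $\rho$ runs over $\mathrm{NN}(P\cdot Q)$. In (7), $\nu\in\mathrm{NN}(P|_S)$ and $\rho\in\mathrm{NN}(P|_T)$. By (B), both sides of each identity are superclass functions. It therefore suffices to evaluate them at the representatives $1+\sigma$, or at pairs $(1+\sigma,1+\tau)$, with $\sigma,\tau$ nonnesting. There they agree by definition, because restrictions of nonnesting matrices are nonnesting.

For the coproduct of $p_\eta$, Andrews gives only examples [An, §8.2]. Here is the general formula.

**Proposition.** *If $\eta\neq\eta|_S\oplus\eta|_T$ as matrices, then $\Delta_{S,T}\,p_\eta=0$. Otherwise*
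$$\Delta_{S,T}\,p_\eta=\sum_{\nu\in\operatorname{proj}_S\eta}\ \sum_{\rho\in\operatorname{proj}_T\eta}(-1)^{\#\nu+\#\rho-\#\eta}\;p_\nu\otimes p_\rho.\tag{8}$$

*Proof.* Evaluate at $(1+\sigma,1+\tau)$ with $\sigma,\tau$ nonnesting. The left side is $1$ if $\sigma\oplus\tau$ agrees with $\eta$ on $\operatorname{supp}\eta$ and vanishes on $D_\eta$. Otherwise it is $0$. This gives the first claim.

If $\eta=\eta|_S\oplus\eta|_T$, both sides of (8) factor into an $S$-part and a $T$-part. On the left, the $S$-part is the indicator of the condition that $\eta|_S\subseteq\sigma$ and that $Z=\operatorname{supp}\sigma\cap D_\eta$ is empty. On the right it is
$$\sum_{\nu\in\operatorname{proj}_S\eta,\ \nu\subseteq\sigma}(-1)^{\#\nu-\#(\eta|_S)}.$$
This sum is empty unless $\eta|_S\subseteq\sigma$. In that case it equals $\sum_{Y\subseteq Z}(-1)^{|Y|}$, which is $1$ if $Z$ is empty and $0$ otherwise. The $T$-parts agree in the same way. ∎
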